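\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Three homogeneous Ricci solitons]{A short proof of linear stability for three homogeneous Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guenther, Isenberg, and Knopf showed that the linearized Ricci flow at the
$\nil^3$, $\sol^3$, and $\nil^4$ solitons is strictly stable and generates a
$C_0$ semigroup. We give a short proof of their theorem, including its $W^1$
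resolvent estimate, with better constants. Each of the three spaces is foliated
by flat minimal hypersurfaces, so a single computation yields stability in all
cases. A cutoff argument then yields the semigroup.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{GIK}, Guenther, Isenberg, and Knopf study the expanding Ricci solitons
on $\nil^3$, $\sol^3$, and $\nil^4$ constructed by Baird--Danielo \cite{BD} and
Lott \cite{Lott}. These solitons model collapsing immortal solutions of Ricci
flow. Each is a stationary point of a modified flow, whose linearization $L$
has unbounded coefficients and is not self adjoint. The main result
\cite[Theorem~5]{GIK} says that $L$ generates a $C_0$ semigroup on $L^2$, and
that
\[
\|(\lambda-L)^{-1}f\|_{W^1}^2\le\frac{\|f\|_{L^2}^2}{\re\lambda+\omega}
\qquad\text{for }\re\lambda>-\omega .
\]
The values of $\omega$ given there for the three solitons are $1/2$,
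$(5-\sqrt{17})/2\approx0.44$, and $0.0057$.

Here we prove the theorem with $\omega=1/2$, $1/2$, and $1$, which implies it
for all smaller values. The proof rests on two observations. First, each group
has an abelian normal subgroup of codimension one, and the shape operator of
its cosets determines the whole curvature tensor. One estimate therefore
replaces three separate calculations in components. Second, the soliton
equation already contains all that we need to know about the soliton vector
field. We never compute the covariant derivative of that field, and we never
approximate $L$ by other operators. The only results of analysis that we quote
are interior elliptic regularity and the Hille--Yosida theorem.

Section~\ref{Background} describes the solitons and earlier work.
Section~\ref{Linear} records the quadratic form of $L$, and
Section~\ref{Spectra} bounds it. (See Proposition~\ref{Stable}.)
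Section~\ref{Semigroups} deduces the main result. (See Theorem~\ref{Main}.)
The remarks in Section~\ref{Further} are not needed for the proof.

\section{Background and earlier work}\label{Background}

\subsection{The three solitons}

Let $A$ be a trace-free endomorphism of Euclidean $\mathbb R^{n-1}$. Define a
Lie algebra $\mathbb R\nu\oplus\mathbb R^{n-1}$ by
\[
[Y,\nu]=AY,\qquad [Y,Z]=0\qquad(Y,Z\in\mathbb R^{n-1}).
\]
Let $\mathcal M^n$ be the simply connected group, with the left-invariant
metric $g$ in which $\nu$ is a unit normal to $\mathbb R^{n-1}$. The metrics of
\cite[\S4]{GIK} are the cases\footnote{In terms of the frames used there, $\nu$
is $F_1/2$, $F_1/2$, and $F_4$, respectively. The remaining frame vectors,
normalized and kept in order, form the standard basis of $\mathbb R^{n-1}$.}
\[
\nil^3:\ A=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\sol^3:\ A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
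\nil^4:\ A=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix}.
\]
Put $\alpha=3,4,3$, respectively. Throughout, $X$ is any smooth vector field
satisfying the soliton equation
\begin{equation}\label{Soliton}
2\Rc+\alpha g+\mathcal L_Xg=0 .
\end{equation}
One such field generates the automorphisms $e^{-tD}$, where
$D=\Rc+\frac\alpha2 I$. Indeed, (\ref{Ricci}) below shows that $D$ is the
derivation $\diag(1,1,2)$, $\diag(0,2,2)$, or $\diag(\frac12,1,\frac32,2)$,
with $\nu$ listed first.\footnote{The field printed for $\nil^4$ in
\cite[\S4.3]{GIK} is twice this one, so it does not satisfy (\ref{Soliton}).
Remark~\ref{Printed} covers that field too.}

\subsection{Earlier proofs}

The argument in \cite{GIK} bounds the quadratic form of $L$ on each group in
turn. It then truncates the coefficients of $L$, corrects the truncated
potential, solves by Lax--Milgram, and takes a weak limit. Our route also
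settles three points which that argument leaves incomplete. The truncation
uses a pointwise form of the spectral bound, which fails on $\sol^3$. The weak
solution is not shown to be unique. Finally, the proof of
\cite[Lemma~1]{GIK} gives the stated $W^1$ bound only when
$\lambda+\omega\ge1$.

The closest later work is by Jablonski, Petersen, and Williams \cite{JPW}. They
derive identity (\ref{Form}) below and combine it with Koiso's formula
\cite{Koiso}, already used for $\sol^3$ in \cite{GIK}, to get an algebraic
criterion for stability. They verify it for many solitons, including all
two-step nilsolitons and, by computer algebra, all nilsolitons of dimension at
most six. Williams and Wu \cite{WW} study the corresponding dynamical problem
in H\"older spaces on balls.

Our second integration by parts, (\ref{Rellich}), is a weighted variant of the
Rellich-type identity of Donnelly and Xavier \cite{DX}. The cutoff method in
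Section~\ref{Semigroups} goes back to Gaffney \cite{Gaffney}. Shigekawa
\cite{Shigekawa} proves generation for scalar operators under conditions on
the divergence and the radial component of the drift, and Milatovic
\cite{Milatovic} treats operators with unbounded drift on vector bundles.
Integrating (\ref{Soliton}) along geodesics is also a standard device; compare
\cite{Wylie}.

\section{The linearization and its quadratic form}\label{Linear}

We use orthonormal frames, sum repeated indices, and identify $2$-tensors with
matrices. Pointwise products and norms are $\ip{\cdot,\cdot}$ and $|\cdot|$,
and those of $L^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The spaces
$C_0^\infty$ and $L^2$ consist of complex symmetric $2$-tensor fields, and
$W^1$ is the completion of $C_0^\infty$ in the norm
$\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$. The letter $h$ denotes a real element of
$C_0^\infty$. Our sign convention makes $R_{ijji}$ a sectional curvature, and
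we set $(\Ro h)_{ij}=R_{ipqj}h_{pq}$.

In the DeTurck gauge, the linearization at $g$ of the flow
$\partial_\tau g=-2\Rc-\mathcal L_Xg-\alpha g$ is
\[
Lh=\Delta_\ell h-\mathcal L_Xh-\alpha h,\qquad\text{where}\quad
\Delta_\ell h=\Delta h+2\Ro h-\Rc h-h\Rc .
\]
Equation (\ref{Soliton}) says that
$\Omega_{ij}=\nabla_iX_j+R_{ij}+\frac\alpha2g_{ij}$ is skew. Expanding the Lie
derivative therefore gives
\[
Lh=\Delta h-\nabla_Xh+2\Ro h-[\Omega,h].
\]
The last term is pointwise orthogonal to $h$. Integrating by parts, we get
\begin{equation}\label{Form}
(Lh,h)=-\|\nabla h\|^2+2(\Ro h,h)-\kappa\|h\|^2 ,
\end{equation}
where $\kappa=-\frac12\dv X=\frac12R+\frac14n\alpha$ by the trace of
(\ref{Soliton}).

\section{One spectral bound for three examples}\label{Spectra}

\subsection{The curvature}

Put $S=\frac12(A+A^{T})$ and $N=[S,A]$. Both are symmetric and trace-free. We
extend them to left-invariant tensors with $S\nu=N\nu=0$. For left-invariant
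$Y,Z,U\perp\nu$, Koszul's formula gives
\begin{equation}\label{Connection}
\nabla_Y\nu=SY,\quad \nabla_YZ=-\ip{SY,Z}\nu,\quad
\nabla_\nu Y=(S-A)Y,\quad\nabla_\nu\nu=0 .
\end{equation}
Hence
\[
R(Y,Z)U=\ip{SY,U}SZ-\ip{SZ,U}SY,\qquad R(Y,\nu)\nu=-(S^2+N)Y,
\]
and so
\begin{equation}\label{Ricci}
\Rc=-|S|^2\,\nu\otimes\nu-N,\qquad R=-|S|^2 .
\end{equation}
Write $h=\left(\begin{smallmatrix}a&b^T\\b&c\end{smallmatrix}\right)$ with
respect to $\mathbb R\nu\oplus\nu^\perp$. Then $|h|^2=a^2+2|b|^2+|c|^2$, and
\begin{align}
\ip{\Ro h,h}&=\tr(ScSc)-\ip{S,c}^2-2a\ip{S^2+N,c}+2\ip{(S^2+N)b,b},
\label{Rm}\\
\ip{\Rc,h^2}&=-|S|^2(a^2+|b|^2)-\ip{Nb,b}-\ip{N,c^2}.\label{Rc}
\end{align}

Let $\sigma$ be the largest eigenvalue of $S^2$. The data of our examples are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
 & S^2 & N & \sigma & |3S^2+5N|^2 & \kappa\\ \hline
\nil^3 & \frac14I & \diag(\frac12,-\frac12) & \frac14 & \frac{109}8 & 2\\
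\sol^3 & I & 0 & 1 & 18 & 2\\
\nil^4 & \frac14\left(\begin{smallmatrix}1&0&1\\0&2&0\\1&0&1\end{smallmatrix}\right)
 & \diag(\frac12,0,-\frac12) & \frac12 & 17 & \frac52
\end{array}
\]
In every case,
\begin{equation}\label{Data}
|S|^2=2\sigma,\qquad |N|_{\mathrm{op}}\le1-\sigma,\qquad|3S^2+5N|^2\le20 ,
\end{equation}
where $|\cdot|_{\mathrm{op}}$ is the operator norm. From now on we treat the
examples together.

\subsection{Two integrations by parts}

Set
\[
T_{ijk}=\nabla_ih_{jk}-\nabla_jh_{ik},\qquad
\mathcal E=\tfrac12\|T\|^2+\|\dv h\|^2 .
\]
We have $\frac12|T|^2=|\nabla h|^2-\nabla_ih_{jk}\nabla_jh_{ik}$. Integrate the
last term by parts twice, using the Ricci identity
$[\nabla_i,\nabla_j]h_{ik}=(\Rc h-\Ro h)_{jk}$. The result is Koiso's formula
\begin{equation}\label{Koiso}
\|\nabla h\|^2=\mathcal E+\int\bigl(\ip{\Ro h,h}-\ip{\Rc,h^2}\bigr)\,d\mu .
\end{equation}

To bound $\mathcal E$ from below, we take the divergence of the vector field
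\[
V=hSh\,\nu-\tfrac12\tr(hSh)\,\nu .
\]
Let the index $0$ stand for $\nu$, and let $i,j$ now run over $1,\dots,n-1$.
The terms of $\dv V$ in which the derivative falls on $h$ add up to
\[
J=\ip{\dv h,Sb}+(cS)_{ij}T_{i0j}.
\]
Since $\nabla\nu=S$ is trace-free, the derivatives of $\nu$ contribute
$\tr(ScSc)$. By (\ref{Connection}), the only nonzero components of $\nabla S$
are $\nabla_0S_{ij}=N_{ij}$ and
$\nabla_iS_{0j}=\nabla_iS_{j0}=-(S^2)_{ij}$. Thus $\dv V=J+W$, where
\[
W=\tr(ScSc)-a\ip{S^2,c}-|Sb|^2+\tfrac12\ip{Nb,b}-\tfrac12\ip{N,c^2}.
\]
Now $\sum T_{i0j}^2\le\frac12|T|^2$, because $T$ is skew in its first two
indices. The inequality $|xy|\le\frac34x^2+\frac13y^2$ therefore gives
\begin{equation}\label{Rellich}
\int W\,d\mu=-\int J\,d\mu
\le\tfrac34\mathcal E+\tfrac13\int\bigl(|Sb|^2+|Sc|^2\bigr)\,d\mu .
\end{equation}

\subsection{The estimate}

Eliminating $\mathcal E$ between (\ref{Koiso}) and (\ref{Rellich}), we obtain
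\begin{equation}\label{Reduction}
2(\Ro h,h)\le\tfrac34\|\nabla h\|^2+\int Q\,d\mu ,
\end{equation}
where $Q=\frac54\ip{\Ro h,h}+\frac34\ip{\Rc,h^2}-W+\frac13(|Sb|^2+|Sc|^2)$. By
(\ref{Rm}) and (\ref{Rc}),
\begin{align*}
Q={}&-\tfrac34|S|^2a^2-\tfrac12a\ip{3S^2+5N,c}\\
&+\tfrac14\tr(ScSc)+\tfrac13|Sc|^2-\tfrac14\ip{N,c^2}-\tfrac54\ip{S,c}^2\\
&+\tfrac{23}6|Sb|^2-\tfrac34|S|^2|b|^2+\tfrac54\ip{Nb,b}.
\end{align*}
Apply (\ref{Data}), together with $\tr(ScSc)\le|Sc|^2\le\sigma|c|^2$ and
$|Sb|^2\le\sigma|b|^2$. The second line is at most
$(\frac7{12}\sigma+\frac14(1-\sigma))|c|^2$, and the third is at most
$(\frac73\sigma+\frac54(1-\sigma))|b|^2$. Hence
\begin{equation}\label{Pointwise}
Q\le-\tfrac32\sigma a^2+\sqrt5\,|a||c|+\bigl(\tfrac14+\tfrac13\sigma\bigr)|c|^2
+\tfrac73|b|^2\le\tfrac54|h|^2 .
\end{equation}
The last step is the discriminant inequality
$4(\frac54+\frac32\sigma)(1-\frac13\sigma)\ge5$, valid for $0\le\sigma\le1$.
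We conclude that
\begin{equation}\label{Key}
2(\Ro h,h)\le\tfrac34\|\nabla h\|^2+\tfrac54\|h\|^2 .
\end{equation}
Insert this in (\ref{Form}), and apply the result to the real and imaginary
parts of a complex tensor. This proves strict linear stability in the
following form.

\begin{proposition}\label{Stable}
Let $\omega=\kappa-\frac32$, so that $\omega=\frac12,\frac12,1$ for $\nil^3$,
$\sol^3$, $\nil^4$, respectively. Then every $u\in C_0^\infty$ satisfies
\begin{equation}\label{Coercive}
\re(Lu,u)\le-\omega\|u\|^2-\tfrac14\|u\|_1^2 .
\end{equation}
\end{proposition}

\section{Generation of the semigroup}\label{Semigroups}

Let $L^*$ be the formal adjoint of $L$. It also satisfies (\ref{Coercive}).
Both $L$ and $L^*$ have the form $\Delta\pm\nabla_X$ plus a smooth term of
order zero. The next lemma will give uniqueness when applied to $L$, and
existence when applied to $L^*$.

\begin{lemma}\label{Liouville}
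Let $P$ be $L$ or $L^*$, and let $\re\lambda>-\omega$. If $v\in L^2$ satisfies
$Pv=\lambda v$ as a distribution, then $v=0$.
\end{lemma}

\begin{proof}
By elliptic regularity, $v$ is smooth. If $\chi$ is a smooth real function with
compact support, then
\[
(P-\lambda)(\chi v)=2\nabla_{\nabla\chi}v+(\Delta\chi\pm X\chi)v .
\]
The real part of the pointwise product of the right side with $\chi v$ is
$\chi\dv(|v|^2\nabla\chi)\pm\chi(X\chi)|v|^2$. Integrating, and applying
(\ref{Coercive}) to $\chi v$, we find
\begin{equation}\label{Cutoff}
(\re\lambda+\omega)\|\chi v\|^2
\le\int\bigl(|\nabla\chi|^2+|\chi\,X\chi|\bigr)|v|^2\,d\mu .
\end{equation}
By mollification, this also holds for Lipschitz $\chi$ with compact support.

Let $\rho$ be the Riemannian distance from a fixed point. Along a unit-speed
geodesic $\gamma$, the derivative of $\ip{X,\gamma'}$ is
$\frac12(\mathcal L_Xg)(\gamma',\gamma')$, which is uniformly bounded by
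(\ref{Soliton}). Integrating along minimizing geodesics, we get
$|X\rho|\le C(1+\rho)$ almost everywhere.

For $k\ge1$, take $\chi=\max\{1-\rho/k,0\}$. Its support is compact because $g$
is complete. Almost everywhere,
\[
|\nabla\chi|^2+|\chi\,X\chi|\le k^{-2}+C\min\{(1+\rho)/k,\,2\}.
\]
Let $k\to\infty$ in (\ref{Cutoff}). Dominated convergence gives
$(\re\lambda+\omega)\|v\|^2\le0$.
\end{proof}

Let $\mathbb L$ denote $L$, acting in the sense of distributions, on the domain
\[
\mathrm D_{\mathbb L}=\{u\in L^2:Lu\in L^2\}.
\]
This operator is closed and densely defined. The Hille--Yosida theorem
\cite[Chapter~1, Theorem~3.1]{Pazy} says that a closed, densely defined
operator $B$ generates a $C_0$ semigroup of contractions if, for each $m>0$,
the operator $m-B$ is bijective and $\|(m-B)^{-1}\|\le1/m$.

\begin{theorem}\label{Main}
Let $(\mathcal M^n,g,X,\alpha)$ be the $\nil^3$, $\sol^3$, or $\nil^4$ soliton,
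and let $\omega=\frac12$, $\frac12$, or $1$, respectively. Then $\mathbb L$
generates a $C_0$ semigroup on $L^2$ with
$\|e^{t\mathbb L}\|\le e^{-\omega t}$. It is the only $C_0$ semigroup whose
generator extends $L|_{C_0^\infty}$. If $f\in L^2$ and $\re\lambda>-\omega$,
then $(\lambda-L)u=f$ has exactly one solution $u\in L^2$. This solution lies
in $W^1$, and
\[
\|u\|_1^2\le\frac1{\re\lambda+\omega}\|f\|^2 .
\]
\end{theorem}

\begin{proof}
Put $m=\re\lambda+\omega>0$. For $u\in C_0^\infty$ and $f=(\lambda-L)u$,
Proposition~\ref{Stable} gives
\[
m\|u\|^2+\tfrac14\|u\|_1^2\le\re(f,u)\le\|f\|\,\|u\|
\le m\|u\|^2+\frac{\|f\|^2}{4m}.
\]
Hence
\begin{equation}\label{Resolvent}
m\|u\|\le\|f\|\qquad\text{and}\qquad m\|u\|_1^2\le\|f\|^2 .
\end{equation}

Any $v\in L^2$ orthogonal to $(\lambda-L)C_0^\infty$ satisfies
$L^*v=\bar\lambda v$, so it vanishes by Lemma~\ref{Liouville}. Given any
$f\in L^2$, we can thus choose $u_j\in C_0^\infty$ with $(\lambda-L)u_j\to f$.
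By (\ref{Resolvent}), the $u_j$ converge in $W^1$. Their limit $u$ solves
$(\lambda-L)u=f$ and satisfies (\ref{Resolvent}). By Lemma~\ref{Liouville},
there is no other solution in $L^2$.

The Hille--Yosida theorem now applies to $\mathbb L+\omega$. The construction
also shows that $\mathbb L$ is the closure of $L|_{C_0^\infty}$. So any
generator extending $L|_{C_0^\infty}$ extends $\mathbb L$. It then equals
$\mathbb L$, because both resolvent sets contain all large real numbers. Since
a semigroup is determined by its generator, the proof is complete.
\end{proof}

In particular, $\mathrm D_{\mathbb L}$ is the set of $W^1$ weak solutions of
$(\lambda-L)u=f$ with $f\in L^2$, which is the domain used in \cite{GIK}.

\section{Remarks and further directions}\label{Further}

\begin{remark}
Theorem~\ref{Main} also holds on $2$-tensors that are not symmetric. Since $L$
preserves the symmetric and skew parts, it suffices to prove (\ref{Key}) for
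skew $h$. For such $h$, the curvature formulas give
\[
\ip{\Ro h,h}=\tr(ScSc)-2\ip{(S^2+N)b,b}\le|h|^2 .
\]
On $2$-forms, $-\Delta_\ell$ is the nonnegative Hodge Laplacian. As
$\Rc\le\frac12g$, it follows that $2(\Ro h,h)\le\|\nabla h\|^2+\|h\|^2$.
Averaging these two bounds on $2(\Ro h,h)$, with weights $\frac14$ and
$\frac34$, gives (\ref{Key}).
\end{remark}

\begin{remark}\label{Printed}
On $\nil^4$, the field printed in \cite{GIK} leads to the operator
$L'=L-\mathcal L_X$. By (\ref{Soliton}) and (\ref{Form}), for symmetric $h$,
\[
(L'h,h)=-\|\nabla h\|^2+2(\Ro h,h)+2\int\ip{\Rc,h^2}\,d\mu-2\|h\|^2 .
\]
From (\ref{Rc}) and (\ref{Pointwise}) we get
\[
Q+2\ip{\Rc,h^2}\le-\tfrac{11}4a^2+\sqrt5\,|a||c|+\tfrac{17}{12}|c|^2
+\tfrac43|b|^2\le\tfrac{17}{10}|h|^2 .
\]
By (\ref{Reduction}), $L'$ satisfies (\ref{Coercive}) with
$\omega=1/20>0.0057$. Section~\ref{Semigroups} then applies without change.
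\end{remark}

\begin{remark}
The intermediate bounds in \cite[\S4]{GIK} retain different gradient terms
from (\ref{Coercive}). They too can be read off from (\ref{Rm}) and
(\ref{Rc}). On $\nil^3$,
\[
\tfrac34|h|^2-\ip{\Ro h,h}=\tfrac34(a+c_{11})^2-\tfrac12(a+c_{11})c_{22}
+\tfrac34c_{22}^2+2c_{12}^2+2b_2^2\ge0 .
\]
On $\nil^4$, let $c'$ be the compression of $c$ to the image of $S$. Then
$\ip{N,c'}=0$, so
\[
\ip{\Ro h,h}\le\sqrt2\,|a|\bigl(|c'|+|c-c'|\bigr)+\tfrac12|c'|^2+2|b|^2
\le\tfrac65|h|^2 .
\]
By (\ref{Form}), $(Lh,h)+\|\nabla h\|^2$ is thus at most $-\frac12\|h\|^2$ on
$\nil^3$, and at most $-\frac1{10}\|h\|^2$ on $\nil^4$. On $\sol^3$,
\[
\ip{\Ro h,h}+\ip{\Rc,h^2}\le-2a^2+2\sqrt2\,|a||c|+|c|^2
\le\tfrac{\sqrt{17}-1}2|h|^2 ,
\]
so (\ref{Form}) and (\ref{Koiso}) give
$(Lh,h)\le-\|\dv h\|^2-\frac{5-\sqrt{17}}2\|h\|^2$.
\end{remark}

Apart from its assertions about $W^1$, Section~\ref{Semigroups} uses only
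completeness, a bound on $\mathcal L_Xg$, and the inequality
$\re(Lu,u)\le-\omega\|u\|^2$. It therefore yields an exponentially decaying
semigroup for each of the strictly stable solitons in \cite{JPW}. Jablonski,
Petersen, and Williams \cite{JPW2} conjecture stability for algebraic solitons
in general. It would be interesting to know whether identities like
(\ref{Rellich}) reach the examples for which their criterion fails.

\end{document}
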